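# Robust Pricing with Refunds beyond Binary Valuations

Claude

*Autonomous unpublished manuscript*

**Abstract**

A seller does not know what a buyer has learned before purchase, and pays a restocking cost for each return. Hinnosaar and Kawai (2020) found his best guaranteed-profit when the buyer's valuation is binary. We remove this restriction. For every regular prior, we give the best guaranteed-profit in closed form and attain it with a log-uniform price and a refund that is linear in the price. For a regular prior whose support contains zero, refunds help only below an explicit restocking cost, contrary to their conjecture. For an arbitrary prior, we identify the best guaranteed-profit as the value of a linear program. With three valuations, every randomization over price-refund pairs can be strictly suboptimal.

## 1 Introduction

A shopper who orders a mattress may have read many reviews or none, and the retailer cannot tell which. After a few nights she knows what it is worth to her. A refund makes her purchase less sensitive to what she knew beforehand, but every return is costly to the retailer.

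Hinnosaar and Kawai (2020), henceforth HK, study this trade-off when the product either fits or does not. They show that a lottery over a full refund and non-refundable discounts maximizes the seller's worst-case profit, and that it beats random pricing at every restocking cost. They leave open the case of more than two valuations, where a posterior is no longer summarized by its mean, and conjecture that refunds continue to help.

How much can the seller guarantee when fit is a matter of degree, and is a random price-refund pair still enough? We give three answers. For regular priors, it is enough, and we solve the problem explicitly (Theorem 1). The solution disproves the conjecture: with a uniform prior on $[0,1]$, refunds add nothing once the restocking cost exceeds about $0.285$. For every prior, the best guaranteed-profit is the value of a linear program, and a worst-case signal distribution exists (Theorem 2). Finally, the optimality of random price-refund pairs does not extend to all priors (Theorem 3).

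Besides HK, the closest work concerns the two extreme restocking costs. Without returns, Roesler and Szentes (2017) find the buyer-optimal signal, and Du (2018) shows that a log-uniform price guarantees the resulting profit. In the standard sequential screening model, where returns are free, von Wangenheim (2025) shows that the buyer-optimal signal holds the seller to the static monopoly profit. Our formula connects these two values.

Our policy combines Du's price distribution with a line of offers that HK consider on the way to their generous refund. Our upper bound is a version of the envelope argument of Courty and Li (2000). The proof of Theorem 2 adapts the method of Brooks and Du (2024), who pair linear programs built from local incentive constraints. The main new step is Lemma 5, which represents every regular prior as a mixture of shifted and truncated Pareto distributions.

## 2 Model

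A risk-neutral seller (he) has one unit of a product, produced at no cost. A risk-neutral buyer (she) has valuation $v\ge0$ with known distribution $G$. Its mean is $\mu>0$, and the top of its support is $\bar v<\infty$. Each return costs the seller $c>0$.

The buyer first observes a signal, which we identify with her posterior $\pi$. A *signal distribution* $F\in\mathcal F$ is any distribution of posteriors that average to $G$. She learns $v$ if the product is delivered.

Fix any selling procedure and the buyer's strategy up to delivery. Let $x$ be the probability of delivery, $k(v)$ the probability that she ends up with the product, and $u(v)$ her payoff. Optimal behavior after delivery implies
$$0\le k(v)\le x\le 1,\qquad u(v')\ge u(v)+k(v)(v'-v)\quad\text{for all }v,v'\in[0,\bar v].\tag{1}$$
We call any triple $(x,k,u)$ satisfying (1) a *contract*. It earns the seller
$$(v+c)k(v)-cx-u(v).\tag{2}$$
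A *mechanism* $M$ is a set of contracts that includes the null contract and in which every posterior has a best element. Let $V(M|F)$ be the expected profit. The *best guaranteed-profit* is
$$V^*=\sup_M\inf_{F\in\mathcal F}V(M|F).$$

Under an *offer* $(p,r)$, the buyer pays $p$ and may return the product for $r$. She buys if $\mathbb E_\pi\max\{v,r\}\ge p$, and returns if $v<r$. An offer with $r\le0$ is non-refundable. A *pricing policy* draws an offer at random and shows it to the buyer.

### Remarks

Ties are broken in the seller's favor. This does not affect $V^*$, because the menus in Lemma 3 approach $V^*$ under any tie-breaking rule.

We often work with $w=v+c$, and write
$$\bar w=\bar v+c,\qquad S(y)=\Pr(w\ge y),\qquad R(y)=yS(y).$$

## 3 Results

### The Best Guaranteed-Profit

We first describe the priors and the policy in our explicit solution.

**Definition 1** (Regular Prior). *The prior is regular if $1/S$ is convex on $(-\infty,\bar w)$.*

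For a positive density $g$ on an interval, this is Myerson's (1981) condition that $v-(1-G(v))/g(v)$ be nondecreasing. It holds for all log-concave densities, and it permits an atom at $\bar v$.

**Definition 2** (Sliding Refund Policy). *Let $b>0$ and $t\in(0,1]$. The sliding refund policy $P_{b,t}$ draws $p$ log-uniformly from $[tb,b]$ and offers the refund*
$$r(p)=p-c\,(1-p/b).$$

A buyer who receives a discount off $b$ thus bears the same fraction of the restocking cost. For $b=1$, these are the offers that HK identify as having marginal signal $c/(1+c)$. Define
$$\Gamma(b,t)=\frac{(1-t)b-\int_{tb-(1-t)c}^{\,b}G(v)\,dv}{\log(1/t)}\quad(t<1),\qquad \Gamma(b,1)=R(b+c)-c.\tag{3}$$

**Theorem 1.** *If $G$ is regular, then*
$$V^*=\max_{b>0,\ 0<t\le1}\Gamma(b,t).$$
*The sliding refund policy at any maximizer guarantees $V^*$. Moreover, there is a signal distribution under which no mechanism earns more than $V^*$.*

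For other priors, we index signals by a uniform variable $\tau$, with a lower $\tau$ playing the role of a higher type.

**Definition 3** (Admissible Pair). *A measurable family of posteriors $(\pi_\tau)_{\tau\in(0,1]}$ and a nondecreasing function $\Phi:(0,1]\to[0,\infty)$ are admissible if $\int_0^1\pi_\tau\,d\tau=G$ and, for every $z\ge0$,*
$$\mathbb E_{\pi_\tau}(\tau w-z)^+-c\tau-\Phi(\tau)\quad\text{is nonincreasing in }\tau.\tag{4}$$

**Theorem 2.** *For every prior,*
$$V^*=\min_{F\in\mathcal F}\sup_M V(M|F)=\min\{\Phi(1):(\pi,\Phi)\text{ is admissible}\}.$$
*Finite menus of contracts guarantee profits arbitrarily close to $V^*$.*

All the constraints in this program are linear. A prior on $\{0,1\}$ with $0<\mu<1$ is not regular, and HK's Theorem 1 gives the value of the program in that case. In their setting and in Theorem 1, a pricing policy is optimal. This is not true in general.

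**Theorem 3.** *For $c=1$, there is a prior with support $\{0,1,7\}$ such that $V^*>1/2$, while no pricing policy guarantees more than $1/2$.*

### Sliding Refunds as a Hedge

The sliding refund makes the seller's profit proportional to the rate at which the buyer's gain from the offer falls with the price. Averaging over prices then leaves only the two endpoints.

**Lemma 1.** *For every prior, $P_{b,t}$ guarantees at least $\Gamma(b,t)$.*

*Proof.* If $t=1$, the buyer weakly gains from accepting $(b,b)$, which earns $(b+c)\pi(v\ge b)-c$. Let $t<1$ and write $p=\theta b$, so that $r=\theta(b+c)-c$. Her gain from accepting is the Lipschitz function
$$h(\theta)=\mathbb E_\pi\max\{v,r\}-\theta b.$$
For almost every $\theta$, an accepted offer earns
$$p-(r+c)\pi(v<r)=-\theta h'(\theta).$$
The density of $\theta$ is $1/(\theta\log(1/t))$, and $h'=0$ almost everywhere on $\{h=0\}$. The expected profit is therefore $[h(t)^+-h(1)^+]/\log(1/t)$. Since $h(1)\ge0$, the numerator is at least
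$$h(t)-h(1)=(1-t)b-\int_{tb-(1-t)c}^{\,b}\pi(v<y)\,dy.$$
This is linear in $\pi$, so averaging over posteriors gives (3). □

### Worst-Case Distribution

We next bound the profit of a seller who knows the signal distribution.

**Lemma 2.** *If $(\pi,\Phi)$ is admissible and the buyer's posterior is $\pi_\tau$ with $\tau$ uniform, no mechanism earns more than $\Phi(1)$.*

*Proof.* Let $U(\tau)$ and $\Pi(\tau)$ be the buyer's payoff and the seller's profit at signal $\tau$. Then $0\le U\le U(1)+\bar v$ and $\Pi\le\bar v$.

Fix $\sigma<\tau$, and let $(x,k,u)$ be the contract chosen at $\tau$. Regard $u$ and $k$ as functions of $w$, and extend $u$ to $[0,\infty)$ as the supremum of the lines in (1). The function $f(y)=\sigma u(y/\sigma)$ is convex with slopes in $[0,x]$. It is therefore a constant plus an integral of functions $(y-z)^+$ against a measure of mass at most $x$. By (4),
$$\mathbb E_{\pi_\tau}f(\tau w)-\mathbb E_{\pi_\sigma}f(\sigma w)\le cx(\tau-\sigma)+\Phi(\tau)-\Phi(\sigma).$$
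By convexity, the first expectation is at least $\sigma U(\tau)+(\tau-\sigma)\mathbb E_{\pi_\tau}[wk]$. The second is at most $\sigma U(\sigma)$, because type $\sigma$ could choose this contract. Put $\Psi(\tau)=\Phi(\tau)-\tau U(\tau)$. Using (2), we obtain
$$(\tau-\sigma)\Pi(\tau)\le\Psi(\tau)-\Psi(\sigma).$$
Set $\sigma=\tau-\varepsilon$ and integrate:
$$\int_\varepsilon^1\Pi\le\frac1\varepsilon\int_{1-\varepsilon}^1\Psi-\frac1\varepsilon\int_0^\varepsilon\Psi\le\Phi(1)+\varepsilon\sup U.$$
Let $\varepsilon\downarrow0$. □

**Lemma 3.** *Let $\widehat V$ be the supremum of the profits that finite menus guarantee under every tie-breaking rule. Some admissible pair has $\Phi(1)\le\widehat V$.*

*Proof.* In the Appendix. □

Since $\widehat V\le V^*\le\inf_F\sup_MV(M|F)$, Lemmas 2 and 3 prove Theorem 2. For Theorem 1, we use signals of a special form.

**Lemma 4.** *Let $(\alpha,\beta,\xi)$ be a random vector with $\alpha,\beta\ge0$ and $c\le\alpha+\beta\le\xi\le\bar w$, and let $\tau$ be independent of it and uniform on $(0,1]$. Suppose that*
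$$W_\tau=\min\{\xi,\ \beta+\alpha/\tau\}\tag{5}$$
*has the distribution of $w$, and that $\mathbb E\beta\ge c$. If $w=W_\tau$ and the buyer observes only $\tau$, the highest profit from any mechanism is $\mathbb E[\alpha+\beta]-c$. A non-refundable offer at this price sells with probability one.*

*Proof.* Taking expectations with $\tau$ fixed, let
$$\Phi(\tau)=\mathbb E[\tau W_\tau]-c\tau=\mathbb E\min\{\tau(\xi-\beta),\alpha\}+\tau(\mathbb E\beta-c).$$
This is nonnegative and nondecreasing. The expression in (4) equals $-\mathbb E\min\{\tau W_\tau,z\}$, which is nonincreasing in $\tau$. Lemma 2 bounds profit by $\Phi(1)=\mathbb E[\alpha+\beta]-c$. Since $W_\tau\ge\alpha+\beta$, every posterior mean is at least this amount. □

For $0<A<B$ and $t=A/B$, define
$$\kappa(A,B)=\frac{\int_A^BS(y)\,dy-R(A)\log(1/t)}{1-t-t\log(1/t)}.$$
The denominator is positive. For $B>c$, the numerator of $\Gamma(B-c,t)$ equals $\int_A^BS-(1-t)c$, so
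$$\kappa(A,B)=c\iff\Gamma(B-c,t)=R(A)-tc.\tag{6}$$

**Lemma 5.** *Let $G$ be regular and $0<A<B\le\bar w$. Suppose that $R(B)\ge R(A)>0$, with equality if $B<\bar w$. Then some $(\alpha,\beta,\xi)$ satisfies all the hypotheses of Lemma 4, except possibly $\mathbb E\beta\ge c$, and has*
$$\mathbb E\beta=\kappa(A,B),\qquad\mathbb E\alpha=R(A)-t\,\kappa(A,B).$$

*Proof.* In the Appendix. □

It remains to choose $A$ and $B$.

*Proof of Theorem 1.* The function $R$ is continuous on $[0,\bar w]$. Let $R^*$ be its maximum. For $0<\rho<R^*$, the convex function $\rho/S(y)-y$ is negative somewhere, so it has at most two zeros. Hence $\{R\ge\rho\}$ is an interval $[A,B]$ whose endpoints vary continuously with $\rho$. It has $R(A)=\rho$ and $B>c$, and it satisfies the hypotheses of Lemma 5. As $\rho\downarrow0$, we have $A=\rho$ and $B\to\bar w$, so $\kappa\to\mu+c>c$. By continuity, there are two cases.

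First, suppose that $\kappa=c$ for some $\rho$. Lemmas 4 and 5 give a signal distribution under which the highest profit is $R(A)-tc$. By (6), this equals $\Gamma(B-c,t)$.

Second, suppose that $\kappa>c$ for every $\rho$, and let $\rho\uparrow R^*$. The numerator of $\kappa$ is $\int_A^B(R(y)-\rho)\,dy/y$, which tends to zero. The denominator must then tend to zero, so $t\to1$. As $\kappa=\mathbb E\beta\le\bar w$,
$$\mathbb E[\alpha+\beta]=\rho+(1-t)\kappa\to R^*.$$
The vectors $(\alpha,\beta,\xi)$ lie in a fixed compact set, and (5) is continuous in them. A weak limit therefore satisfies all the hypotheses of Lemma 4 and gives the highest profit $R^*-c$. This equals $\Gamma(b,1)$ when $b+c$ maximizes $R$. Here $b>0$, because $R^*-c\ge V^*\ge\Gamma(\bar v,t)>0$ for small $t$.

In both cases, one signal distribution holds every mechanism to some value of $\Gamma$. By Lemma 1, $V^*$ is at least every value of $\Gamma$. The theorem follows. □

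### When Refunds Help

Suppose that $0$ belongs to the support of $G$, and let
$$V_\infty=\max_{b>0,\ 0<t<1}\frac{\mathbb E\min\{v,b\}-tb}{\log(1/t)},\tag{7}$$
with maximizer $(b_\infty,t_\infty)$. This is the no-refund value of Roesler and Szentes (2017) and Du (2018).

**Corollary 1.** *Let $G$ be regular with $0$ in its support, and put $c^*=V_\infty/(1-t_\infty)$. The best guaranteed-profit from non-refundable offers is $V_\infty$. If $c<c^*$, then $V^*>V_\infty$. If $c\ge c^*$, then $V^*=V_\infty$.*

*Proof.* In the Appendix. □

For the uniform prior on $[0,1]$, $V_\infty\approx0.204$ and $c^*\approx0.285$. At $c=0.1$, the optimal policy draws prices from approximately $[0.316,0.634]$ and guarantees about $0.219$.

## 4 Buyer-Optimal Information Structure

HK also consider a game in which the buyer commits to $F$, and the seller observes $F$ before choosing a mechanism. A signal distribution is *buyer-optimal* if, together with some best response of the seller, it maximizes her payoff.

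**Theorem 4.** *If $G$ is regular, the worst-case distribution constructed for Theorem 1 is buyer-optimal, and gives the buyer $\mu-V^*$.*

*Proof.* Total surplus is at most $\mu$, and a best response earns at least $V^*$. The buyer therefore gets at most $\mu-V^*$. Under the constructed distribution, Lemma 4 shows that the non-refundable price $V^*$ is a best response and always sells. □

## 5 Discussion

With binary valuations, refunds help at every restocking cost. Corollary 1 shows that this depends on the shape of the prior. Theorem 3 shows that the sufficiency of pricing policies does too. In that example, a buyer with a lower expected valuation can place a higher value on a refundable offer. A menu can make access to that offer depend on accepting others, whereas a pricing policy lets her judge each offer separately.

For irregular priors, Theorem 2 gives the exact value as an infinite-dimensional program, not in closed form. We have not shown that a single mechanism always attains this value, or that the worst case is always buyer-optimal.

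## Appendix: Proofs

### Proof of Lemma 3

Fix $\delta\in(0,1)$ and $N\ge2$. Consider menus $(x_i,u_i)_{i=0}^N$ in which $(x_0,u_0)=(0,0)$ and each $u_i$ is a convex function of $w\in[0,\infty)$ with slopes in $[0,x_i]\subseteq[0,1]$. Let $k_i$ be any subgradient of $u_i$. Put $u_{N+1}=u_N$ and
$$\Lambda_i(w)=\frac{\delta u_{i+1}(w)-u_i(\delta w)}{1-\delta}-cx_i.$$
Since $u_i(w)-u_i(\delta w)\le(1-\delta)wk_i(w)$,
$$\Lambda_i\le(wk_i-cx_i-u_i)+\frac{\delta}{1-\delta}(u_{i+1}-u_i).$$
For a buyer who chooses contract $i$, the last term has nonpositive expectation. The menu therefore guarantees
$$\int\min_i\Lambda_i\,dG=\min_{(m_i)}\sum_i\int\Lambda_i\,dm_i,$$
where the $m_i$ are nonnegative measures that sum to $G$.

We use the following case of Fan's (1953) minimax theorem. If a function on a product of two convex sets is affine in each argument, and the minimizing set is compact with the function continuous on it, then $\min\sup=\sup\min$. With the weak topology on $(m_i)$, this gives a single $(m_i)$ such that
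$$\sum_i\int\Lambda_i\,dm_i\le\widehat V\quad\text{for every menu.}\tag{8}$$

Take one $u_i$, $i\ge1$, to be an arbitrary real constant, and everything else to be zero. Then (8) forces the total masses to satisfy $|m_i|=\delta|m_{i-1}|$ for $1\le i<N$, and $(1-\delta)|m_N|=\delta|m_{N-1}|$. Hence $|m_i|=(1-\delta)\delta^i$ for $i<N$, and $|m_N|=\delta^N$. Let $\pi_i=m_i/|m_i|$ and
$$D_i(z)=\mathbb E_{\pi_i}(\delta^iw-z)^+,\qquad\phi_i=\sup_{z\ge0}\big[D_{i-1}(z)-D_i(z)-c(\delta^{i-1}-\delta^i)\big]^+.$$
Now take $u_i(w)=x_i(w-z_i/\delta^{i-1})^+$ for $1\le i<N$, with contract $N$ null. Contract $i$ contributes
$$\delta x_i\big[D_{i-1}(z_i)-D_i(z_i)-c(\delta^{i-1}-\delta^i)\big]$$
to (8). Optimizing over $x_i$ and $z_i$ gives $\delta\sum_{i=1}^{N-1}\phi_i\le\widehat V$.

For $i<N$ and $\tau\in(\delta^{i+1},\delta^i]$, set $\hat\tau=\delta^i$, $\pi_\tau=\pi_i$ and $\Phi(\tau)=\sum_{j=i+1}^{N-1}\phi_j$. For $\tau\le\delta^N$, set $\pi_\tau=\pi_N$ and $\Phi(\tau)=0$. These posteriors average to $G$, and $\Phi$ is nondecreasing with $\Phi(1)\le\widehat V/\delta$. The function
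$$\mathbb E_{\pi_\tau}(\hat\tau w-z)^+-c\hat\tau-\Phi(\tau)$$
is nonincreasing in $\tau$ on $(\delta^N,1]$ and 1-Lipschitz in $z$.

Let $\delta\uparrow1$ with $\delta^N\to0$. By Helly's selection theorem and a diagonal argument, this function and $\Phi$ converge along a subsequence for every $\tau$ and $z$. We have $\hat\tau\to\tau$, and a distribution on a compact interval is determined by its expectations of the functions $(w-z)^+$. Each $\pi_\tau$ therefore converges weakly. The limit satisfies (4), averages to $G$ by bounded convergence, and has $\Phi(1)\le\widehat V$. □

### Proof of Lemma 5

We use one fact about convexity. Let $f$ be convex and $h$ concave, both positive on an interval, with $f(y')=h(y')$ and $f(y'')\ge h(y'')$ for some $y'<y''$. Then
$$f/h\ \text{is nondecreasing from }y''\text{ on, and strictly increasing if }f(y'')>h(y'').\tag{9}$$
Indeed, for $y\ge y''$, convexity of $f-h$ gives $\ell=f(y)/h(y)\ge1$. The convex function $f-\ell h$ is nonpositive at $y'$ and zero at $y$, so it is nonnegative beyond $y$. In the strict case $\ell>1$, and both inequalities are strict.

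**Step 1: Components.** For $a\in(0,B]$, define
$$\beta(a)=\frac{(a-A)^+}{1-t},\qquad\alpha(a)=a-\beta(a)\ge0.$$
The tail $s_a(y)=\Pr(\beta(a)+\alpha(a)/\tau\ge y)$ equals $1$ for $y\le a$, and $\alpha(a)/(y-\beta(a))$ for $y>a$. Direct substitution gives
$$s_a(B)=t\,s_a(A)\quad\text{for }a<B.\tag{10}$$
For $a<B$, the function $1/s_a$ is affine on $[a,\infty)$. A weighted harmonic mean of positive affine functions is concave. Thus, if $H$ is a mixture of the constant $1$ and tails $s_a$ with $a\le y'<B$, then $1/H$ is concave on $[y',\infty)$.

**Step 2: Matching $S$ on a grid.** Take a grid $0<y_0<\dots<y_n=B$ that contains $A$ and has $y_0\le c$. We choose masses $m_i\ge0$ inductively, so that $L_j=1-\sum_{i<j}m_i\ge0$ and
$$H_j=L_j+\sum_{i<j}m_is_{y_i}$$
agrees with $S$ at $y_0,\dots,y_j$. This holds for $H_0\equiv1$.

Let $j<n$. Moving mass from the constant term to $s_{y_j}$ does not change the values up to $y_j$. Let $\widetilde H=H_j-L_j+L_js_{y_j}$ be the result of moving all of it. A suitable $m_j\in[0,L_j]$ exists if
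$$\widetilde H(y_{j+1})\le S(y_{j+1})\le H_j(y_{j+1}).$$

The right inequality is immediate for $j=0$. For $j\ge1$, the function $1/S-1/H_j$ is convex on $[y_{j-1},B]$ and vanishes at $y_{j-1}$ and $y_j$. It is therefore nonnegative at $y_{j+1}$.

Suppose that the left inequality fails. By (9), applied to $1/S$ and $1/\widetilde H$, the ratio $\widetilde H/S$ exceeds one and is strictly increasing on $[y_{j+1},B]$. It equals one at the earlier grid points. As $A$ is a grid point, the ratio is strictly larger at $B$ than at $A$. But $\widetilde H(B)=t\widetilde H(A)$ by (10), while $S(B)\ge tS(A)$ by hypothesis. This contradiction completes the induction.

Let $Y$ take the value $y_i$ with probability $m_i$ for $i<n$, and the value $B$ with probability $L_n$. Then $H=\mathbb E s_Y$ agrees with $S$ on the grid.

**Step 3: The upper tail.** If $B=\bar w$, put $\xi=B$. Otherwise $S(B)=tS(A)$. By (10),
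$$S(B)=H(B)=tS(A)+(1-t)L_n,$$
so $L_n=0$. Hence $1/H$ is concave on $[y_{n-1},\infty)$, and it agrees with $1/S$ at $y_{n-1}$ and $B$. By (9), $S/H$ is nonincreasing on $[B,\infty)$. It is left-continuous, equals one at $B$, and vanishes beyond $\bar w$. Take $\xi\in[B,\bar w]$ independent of $Y$, with $\Pr(\xi\ge y)=S(y)/H(y)$ for $y\ge B$.

In both cases, the tail of $\min\{\xi,\beta(Y)+\alpha(Y)/\tau\}$ equals $S$ on the grid and on $[B,\infty)$. Let the mesh tend to zero and take a weak limit of $(Y,\xi)$. By continuity, the resulting variable (5) has exactly the distribution of $w$. Letting $\tau\uparrow1$ shows that $\alpha+\beta=Y\ge c$ almost surely.

**Step 4: Moments.** For every $a\in(0,B]$,
$$A\,s_a(A)=\alpha(a)+t\beta(a),\qquad\int_A^Bs_a=\alpha(a)\log(1/t)+(1-t)\beta(a).$$
Since $\xi\ge B$, we have $S=\mathbb Es_Y$ on $[A,B]$. Hence
$$R(A)=\mathbb E\alpha+t\,\mathbb E\beta,\qquad\int_A^BS=\log(1/t)\,\mathbb E\alpha+(1-t)\,\mathbb E\beta.$$
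Solving these two equations proves the lemma. □

### Proof of Corollary 1

The objective in (7) is positive somewhere, and a value $b>\bar v$ is worse than $\bar v$. For $b\le\bar v$, it is at most $\min\{b,\bar v/\log(1/t)\}$. It tends to $-\infty$ as $t\uparrow1$ with $b$ bounded away from zero, because $\int_0^bG>0$. A maximizer $(b,t)=(b_\infty,t_\infty)$ therefore exists. Its first-order conditions are $V_\infty=tb$ and $\Pr(v\ge b)\ge t$, with equality if $b<\bar v$.

Let $a=tb-(1-t)c$, which is positive exactly when $c<c^*$. Then
$$\Gamma(b,t)=V_\infty+\frac{\int_0^{a^+}G}{\log(1/t)}.$$
If $c<c^*$, Lemma 1 gives $V^*>V_\infty$.

If $c\ge c^*$, put $B=b+c$ and $A=tB\le c$. Then $R(A)=A$, and the first-order conditions give the hypotheses of Lemma 5. Also $\Gamma(b,t)=tb=R(A)-tc$, so $\kappa=c$ by (6). Lemmas 1, 4 and 5 give $V^*=V_\infty$.

Profits from non-refundable offers do not depend on $c$, so the case $c=c^*$ bounds their guarantee by $V_\infty$. Du's log-uniform price on $[tb,b]$ attains this bound. At posterior mean $m$, it earns at least $(\min\{m,b\}-tb)/\log(1/t)$, and $\min\{m,b\}\ge\mathbb E_\pi\min\{v,b\}$. □

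### Proof of Theorem 3

**Step 1: A signal distribution.** Let $\tau$ be uniform. The posterior $\pi_\tau$ assigns probabilities $q_0=3\tau/4$, $q_1=1-q_0-q_7$ and $q_7$ to the three valuations, where
$$q_7=\begin{cases}\frac16\left(\frac1{2\tau}+\frac{3\tau}4-1\right)&\text{if }\tau\ge1/3,\\[2pt] 1-(3\tau)^{1/3}+\frac{3\tau}8&\text{if }\tau\le1/3.\end{cases}$$
These probabilities are continuous and positive on $(0,1]$, and $q_7\ge1/8$ exactly when $\tau\le1/3$. For $\tau\ge1/3$, the posterior mean is $1/(2\tau)$. For $\tau<1/3$, we have $\tau q_7'=-q_1/3$. The induced prior has mass $3/8$ at zero and mean $\frac{11}{12}+\frac12\log3$. The function $\phi=(8q_7-1)^+$ has integral $1/2$.

Offers with $r>7$ cannot earn a positive profit. For $r\in[0,7]$, put $C(\tau,r)=\mathbb E_{\pi_\tau}(v-r)^+$ and
$$J(\tau,r)=\partial_\tau[\tau C(\tau,r)]+(r+1)\pi_\tau(v\ge r)-1.$$
The buyer's gain from $(p,r)$ is $h(\tau)=C(\tau,r)-(p-r)$. If she accepts, the seller earns $J-(\tau h)'$. Thus, if $T$ is the set of accepting signals, the offer earns
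$$\int_TJ(\tau,r)\,d\tau-h(1)^+.\tag{11}$$
Substitution gives $J(\tau,0)=J(\tau,1)=\phi$ and $J(\tau,7)=8q_7-1$. In $r$, the function $J$ is affine on $(0,1]$ and on $(1,7]$. Its right limits at $0$ and $1$ are $\phi-q_0$ and $\phi-2q_1$. Hence $J\le\phi$, and every offer earns at most $1/2$.

**Step 2: A perturbation that no offer exploits.** On $I=[3/4,7/8]$, we have $\phi=0$ and $C(\tau,1)<1/4=C(1,1)$. Choose $\eta\in(0,1)$ such that
$$C(1,r)\ge C(\tau,r)+\eta\quad\text{for }\tau\in I,\ r\in[1-\eta,1].$$
For $\tau\in I$ and $r\in(0,1-\eta]\cup(1,7]$, the function $J$ is negative and bounded away from zero.

Take a smooth nonzero $\chi\ge0$ supported in $I$, and add $\varepsilon\chi(\tau)\cdot(6,-7,1)$ to $(q_0,q_1,q_7)$. Call the new prior $G_\varepsilon$. Posterior means are unchanged, and (11) still holds. The functions $C$ and $J$ change only on $I$, by $O(\varepsilon)$ uniformly, and not at all at $r=0$.

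For small $\varepsilon>0$, the inequality $J\le\phi$ can therefore fail only when $\tau\in I$ and $r\in(1-\eta,1]$. If such an offer is accepted anywhere in $I$, then $h(1)\ge\eta-O(\varepsilon)$. This outweighs the $O(\varepsilon)$ gain in (11). Every offer, and hence every pricing policy, still earns at most $1/2$.

**Step 3: A menu that does exploit it.** Let $\omega=1/(\log3+3/4)$. For $\theta\in[1,3]$, consider the contract with $x_\theta=\omega\log\theta$ and
$$u_\theta(v)=\omega\left[\frac{(\theta-1)(2\theta-19)}{36}+v\log\theta-\frac{\theta^2-1}{18}\min\{v,1\}\right],$$
with $k_\theta$ its right derivative. Since $\log\theta\ge(\theta^2-1)/18$ on $[1,3]$, this satisfies (1). The contract $\theta=1$ is null. By (2), the profit is
$$\Pi_\theta(v)=\omega\left[-\frac{(\theta-1)(2\theta-19)}{36}\pm\frac{\theta^2-1}{18}\right],$$
with the minus sign at $v=0$ and the plus sign at $v=1,7$. At all three valuations,
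$$\Pi_\theta+\theta\,\partial_\theta u_\theta=\lambda,\qquad\text{where }\lambda(v)=\omega\left(v-\tfrac7{12}+\tfrac19\mathbb 1_{\{v=0\}}\right).$$

Modify the contract $\theta=3$ by also delivering on the terms $(p,r)=(7,7)$ with the remaining probability $3\omega/4$. This leaves $u_3$ unchanged and makes its profit equal to $\lambda$ at all three valuations.

A buyer who chooses $\theta<3$ has $\mathbb E_\pi\partial_\theta u_\theta\le0$. Every posterior $\pi$ thus yields a profit of at least $\mathbb E_\pi\lambda$. Under $G_\varepsilon$, the menu guarantees
$$\omega\left(\tfrac{11}{12}+\tfrac12\log3-\tfrac7{12}+\tfrac1{24}+\tfrac23\varepsilon\!\int\!\chi\right)=\tfrac12+\tfrac23\,\omega\varepsilon\!\int\!\chi>\tfrac12.\qquad\square$$
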